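\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Mac}{\mathrm{MAC}}
\newcommand{\Back}{{\tt back}}
\newcommand{\Near}{{\tt near}}
\newcommand{\Far}{{\tt far}}
\def\QED{\hfill\mbox{\rule[0pt]{1.5ex}{1.5ex}}\medskip}

\begin{document}
\title{The Price of Memory in Codes against Online Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An online jammer watches a codeword of length $n$ go by and may corrupt a $p$-fraction of it. With unlimited memory he can force the rate below what random noise permits. With very little memory he is known to be no worse than random noise. We study the range in between, in which he can store $\sigma n$ symbols, and find that each symbol of his memory costs the sender one symbol of her message.

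For large alphabets and an overwriting jammer with delay $d<p<1/2$, we show that the capacity is $1-p-\sigma$ when $\sigma<\min\{p-d,1-2p+d\}$, and $1-2p+d$ when $\sigma$ is larger. Polynomial-time codes attain it. For binary erasures the capacity is given by the same formula with $d=0$. In both models the capacity jumps as a function of $\sigma$ once $p>(1+2d)/3$.

For bit flips with $p_0<p<1/4$, where $p_0\approx0.0804$, the capacity is $1-H(p)-\sigma+O(\sigma^2\log(1/\sigma))$. For these $p$, the Shannon capacity is therefore achievable if and only if the jammer's memory is $o(n)$.

Finally, if the message is random and hidden from the jammer, then in the first two models memory is worthless to him below a threshold and as good as unlimited above it. The threshold is the capacity against unlimited memory.
\end{abstract}

\section{Introduction}

Alice encodes a message $u$ as a codeword $\bx=(x_1,\dots,x_n)$ over an alphabet of size $q$ and sends it to Bob. A jammer, Calvin, may corrupt up to $pn$ of the symbols. He is {\em online} if his action at position $i$ depends only on $x_1,\dots,x_i$. He has {\em delay} $d$ if it depends only on $x_1,\dots,x_{i-dn}$.

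Dey, Jaggi and Langberg~\cite{DJL} found the capacity of such channels over large alphabets. For an overwriting jammer with $d<p<1/2$ it is $1-2p+d$, whereas random noise would allow $1-p$. Their attack, and the attacks later found for binary channels, share a pattern. Calvin records a long prefix, finds a second codeword that Bob cannot yet rule out, and steers the rest of the transmission toward it.

\paragraph{Adversaries with bounded memory}
These attacks store a constant fraction of the codeword, which a real jammer may be unable to do. Guruswami and Smith~\cite{GS} proposed online channels with bounded memory as a model of natural noise. In their model Calvin may know the code and the message, and the only resource that is charged is what he remembers between steps. We let him remember $\sigma n$ symbols and ask for the capacity as a function of $\sigma$.

\paragraph{Error model}
We consider three channels. In the {\em overwrite} channel of~\cite{DJL} the alphabet is large and Calvin, acting with delay $d$, replaces symbols by symbols of his choice. In the {\em erasure} and {\em bit-flip} channels the alphabet is binary and there is no delay. We write $C^{\tt ow}_d(p,\sigma)$, $C^{\tt er}(p,\sigma)$ and $C^{\tt fl}(p,\sigma)$ for the three capacities.

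\paragraph{Our results}
Both ends of the range of $\sigma$ have been studied. For unlimited memory, the binary capacities were determined by Chen, Jaggi and Langberg~\cite{CJL}, matching the upper bounds of~\cite{DJLS,BS}. They are $1-2p$ for erasures and
\[
C_\infty(p)=\min_{0\le \bar p\le p}\ \alpha\bigl(1-H(\bar p/\alpha)\bigr),\qquad \alpha=1-4(p-\bar p),
\]
for bit flips with $p<1/4$. Here $H$ is the binary entropy function. One has $C_\infty(p)=1-H(p)$ for $p\le p_0\approx 0.0804$, and $C_\infty(p)<1-H(p)$ for larger $p$. See~\cite{ZJLS} for more general channels.

For small memory, the work of~\cite{GS,KSS,SS21} led to the theorem of Shaltiel and Silbak that the bit-flip capacity is $1-H(p)$ for all $p<1/4$. It applies to sublinear memory bounds, with explicit codes for memory $n^{\delta}$. For $p>1/4$ the capacity is zero~\cite{GS}.

We know of no earlier determination of the capacity at an intermediate $\sigma$. We also know of no earlier proof that a small linear memory lowers the capacity at all. Our first theorem settles the model of~\cite{DJL}.

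\begin{theorem}[Overwrite model]\label{the:ow}
Let $q=2^{n^7}$ and $0\le d<p<1/2$. Then
\[
C^{\tt ow}_d(p,\sigma)=\begin{cases}1-p-\sigma, & \sigma<\min\{p-d,\ 1-2p+d\},\\ 1-2p+d, & \sigma>\min\{p-d,\ 1-2p+d\}.\end{cases}
\]
The capacity is attained with polynomial-time encoding and decoding.
\end{theorem}

In the other ranges of $p$ and $d$ memory plays no role, because the optimal attacks of~\cite{DJL} store nothing. The same formula governs binary erasures.

\begin{theorem}[Erasure model]\label{the:er}
Let $0<p<1/2$. Then
\[
C^{\tt er}(p,\sigma)=\begin{cases}1-p-\sigma, & \sigma<\min\{p,\ 1-2p\},\\ 1-2p, & \sigma>\min\{p,\ 1-2p\}.\end{cases}
\]
\end{theorem}

When $p>(1+2d)/3$ the two branches do not meet. For example, with $40\%$ erasures the capacity falls linearly from $0.6$ to $0.4$ as $\sigma$ grows to $0.2$, and then drops at once to $0.2$.

For bit flips with $p\le p_0$, even unlimited memory costs nothing. For larger $p$ we again find an exchange rate of one.

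\begin{theorem}[Bit-flip model]\label{the:fl}
For every $p\in(p_0,1/4)$ there is a constant $K$ such that, for all sufficiently small $\sigma>0$,
\[
1-H(p)-\sigma\ \le\ C^{\tt fl}(p,\sigma)\ \le\ 1-H(p)-\sigma+K\sigma^2\log(1/\sigma).
\]
The lower bound holds for all $\sigma<1-H(2p)$.
\end{theorem}

Thus, for these $p$, the capacity equals $1-H(p)$ exactly when the memory is $o(n)$. This locates the boundary of the phenomenon found in~\cite{SS21}.

In all three theorems Alice gives up $\sigma n$ symbols in order to send randomness that Calvin cannot store. A random message can do this job itself.

\begin{theorem}[Hidden message]\label{the:hid}
Suppose that the message is uniform and unknown to Calvin, and that the error probability is averaged over it. Let $C^*=1-2p+d$ in the setting of Theorem~\ref{the:ow}, and $C^*=1-2p$ in that of Theorem~\ref{the:er}. The capacity is $1-p$ if $\sigma<C^*$, and $C^*$ if $\sigma>C^*$. In the overwrite model it is attained in polynomial time.
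\end{theorem}

The binary results have two limitations. The codes behind them are random and are not shown to be efficient. Also, Theorem~\ref{the:fl} gives the capacity only to first order in $\sigma$.

\paragraph{Outline of proof techniques}
The upper bounds present Alice with a dilemma. If her codeword has little entropy given the message, Calvin can follow it with little memory and mount the usual attack. If it has much entropy, that entropy occupies the channel and displaces the message.

For bit flips this is not enough. Randomness that resembles noise is expensive for Calvin to record and cheap for Alice to send. Calvin deals with it by spending a few flips to remove it. He records a sparse random sample of the codeword, and replaces each bit by its prediction from the sample. We show that the entropy of the sample exceeds Alice's loss in rate by only a second-order term.

The code for Theorem~\ref{the:ow} builds on the pairwise authentication of~\cite{DJL}. Pairwise checks use short keys, which Calvin can remember. We add checks on triples: a packet is authenticated with a key that is extracted from the long payload of one earlier packet, using a seed disclosed in another. Deriving keys in this way is an idea from bounded-storage cryptography~\cite{Mau,Vad}. The payloads come from the Nisan--Zuckerman generator~\cite{NZ} with linear extractors. This makes them an erasure code for Bob and a stream of independent random symbols for Calvin.

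The binary codes come from a union bound over all adversaries, in the tradition of~\cite{CN,Lan,SS22}. We split the codewords into the few that a given adversary favors and the rest. For erasures, a potential function shows that he needs $2^{(1-2p)n}$ favorites to succeed, which gives the exact threshold.

\paragraph{Outline}
Section~\ref{sec:def} fixes the model. Sections~\ref{sec:ow}, \ref{sec:er} and~\ref{sec:fl} prove Theorems~\ref{the:ow}, \ref{the:er} and~\ref{the:fl}, and Section~\ref{sec:conc} lists open questions. The Appendix summarizes the parameters and proves Theorem~\ref{the:hid}.

\section{Definitions and Notation}\label{sec:def}

The parameters $p$, $d$ and $\sigma\in(0,1]$ are constants, $n$ is large, and quantities such as $pn$ and $dn$ are treated as integers. We write $[i]=\{1,\dots,i\}$. The alphabet $\Sigma$ has size $q$.

{\bf Alice:} A code of rate $R$ has $q^{Rn}$ messages. Alice maps the message $u$ and her private randomness to $\bx\in\Sigma^n$. She shares no randomness with Bob.

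{\bf Calvin/Channel:} Between steps Calvin is in one of at most $q^{\sigma n}$ states. At step $i$ he is handed $x_{i-dn}$, or nothing if $i\le dn$. From this symbol and his state he chooses an action for position $i$ and a new state. He may let $x_i$ pass. Otherwise he writes a symbol of his choice in its place or, in the erasure channel, erases it. The bit-flip channel is the case $q=2$, $d=0$ of writing.

His rules are arbitrary. They may depend on $i$, on the code, on $u$, and on coins tossed in advance. For every input in $\Sigma^n$, the output $\by$ must differ from the input in at most $pn$ positions.

{\bf Bob:} Bob estimates $u$ from $\by$.

{\bf Code parameters:} The error probability of a code is the maximum, over messages and adversaries, of the probability that Bob is wrong. A rate is achievable if this probability can be made to tend to zero, and the capacity is the supremum of achievable rates. We write $C^*=1-2p+d$ for the overwrite channel and $C^*=1-2p$ for the erasure channel.

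We use the following known results.

\begin{fact}[Unlimited memory]\label{fact:inf}
(i) All rates below $C^*$ are achievable against unlimited memory. For the overwrite channel this holds with polynomial-time codes~\cite[Theorems 1, 3 and Remark 2.1]{DJL}. For erasures it is~\cite[Theorem 1.2]{CJL}.

(ii)~\cite{DJLS} Let $p<1/4$ and $R>C_\infty(p)$. There is a constant $c>0$ such that every sufficiently long binary code of rate at least $R$, with any randomized encoder, has average error probability at least $c$ against some online adversary with unlimited memory who flips at most $pn$ bits.
\end{fact}

\begin{fact}[Linear extractors~\cite{Tre,RRV}]\label{fact:ext}
There is a constant $c$ with the following property. If $c\log^2(N/\eta)\le m\le N/3$, then there is a function $\Ext:\{0,1\}^N\times\{0,1\}^D\to\{0,1\}^m$ with $D\le c\log^2(N/\eta)$ that is $\F_2$-linear in its first argument and computable in time $\mathrm{poly}(N,\log(1/\eta))$. For every $Z$ of min-entropy at least $3m$ and an independent uniform seed $s$, the pair $(s,\Ext(Z,s))$ is within statistical distance $\eta$ of uniform.
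\end{fact}

{\bf Packets:} In the overwrite model a symbol is a packet of $L=n^7$ bits. For $\kappa$ in a field $\F$ of characteristic two, and a string $a$ parsed into elements $a_1,a_2,\dots$ of $\F$, put $h_\kappa(a)=\sum_{k\ge1}a_k\kappa^k$. Suppose that $a\ne a'$ have the same length, at most $nL$. Then $h_\kappa(a)-h_\kappa(a')$ takes any given value for at most $nL$ choices of $\kappa$.

For a key $\mu=(\kappa,\beta)\in\F^2$, put $\Mac_\mu(a)=h_\kappa(a)+\beta$. If $\mu$ is uniform, then someone who sees the tag of one string produces the tag of a different string with probability at most $nL/|\F|$.

\section{Proof of Theorem~\ref{the:ow}}\label{sec:ow}

{\bf Proof of upper bound:} We treat the overwrite and erasure channels together, and measure entropy in base $q$. Fix $0<\e<\min\{p,\sigma/3\}$. Let $t=C^*n$ for the overwrite channel and $t=(C^*+\e)n$ for erasures, and call $v=(x_1,\dots,x_t)$ the {\em prefix}. In both cases $t\le(1-p)n$.

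\begin{lemma}\label{lem:attack}
Consider a code of rate $R\ge C^*+2\e$. Suppose that, for at least an $\e$-fraction of the messages $u$, some set $P_u$ of at most $q^{(\sigma-\e)n}$ prefixes contains $v$ with probability at least $\e$. Then, for large $n$, the error probability is at least a positive constant that depends only on $\e$.
\end{lemma}

{\em Proof:} Let $\cal U$ be the set of these messages. Let $\nu$ be the law of $(u,\bx)$ when $u$ is uniform in $\cal U$ and $\bx$ is drawn from the encoder conditioned on $v\in P_u$. It is enough to force a constant error probability under $\nu$.

Calvin records what he has read for as long as it is an initial segment of a member of $P_u$. Together with a counter that enforces his budget, this takes at most $(|P_u|+1)(n+1)\le q^{\sigma n}$ states. Using his coins, he associates with every possible prefix a pair $(u',\bx')$ drawn from $\nu$ conditioned on that prefix. Under $\nu$, the pairs $(u,\bx)$ and $(u',\bx')$ are then independent and identically distributed given $v$. Moreover
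\[
\Pr[u=u']\le\sum_v\max_u\nu(u,v)\le q^t/|{\cal U}|=o(1).
\]

In the overwrite channel Calvin writes zeros in positions $t+1,\dots,t+dn$, and by the end of this stretch he has read $v$. There remain $2(p-d)n$ positions. He overwrites their first or second half, as decided by a fair coin, with the symbols of $\bx'$. He has written $pn$ symbols in all. The law of $(u,u',\by)$ is symmetric in $u$ and $u'$, so Bob errs with probability at least $1/2-o(1)$.

In the erasure channel Calvin erases the positions after $t$ at which $\bx$ and $\bx'$ differ. Let $k=\lceil 2p/\e\rceil$. Among any $k$ binary words of length $n-t=(2p-\e)n$, the average pairwise distance is at most $(n-t)k/(2(k-1))\le pn$. Apply this to $k$ independent samples with prefix $v$. It follows that $\bx$ and $\bx'$ are within distance $pn$ with probability at least $1/k^2$. This event is symmetric in the two codewords, and on it so is $\by$. Hence Bob errs with probability at least $1/(2k^2)-o(1)$. \QED

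Now let $R\ge C^*+2\e$ be achievable. Suppose that for some message $u$ the prefix has entropy at most $(\sigma-2\e)n$. By Markov's inequality, the prefixes of probability at least $q^{-(\sigma-\e)n}$ have total probability at least $\e$, and they can serve as $P_u$. By Lemma~\ref{lem:attack}, fewer than an $\e$-fraction of the messages are of this kind. For a uniform message we therefore have
\[
H(v\mid u)\ge(\sigma-3\e)n .
\]
Since $H(v\mid u)\le t$, this forces $\sigma\le C^*+4\e$.

Next let Calvin zero out, or erase, the last $pn$ positions. Fano's inequality gives
\[
(R-o(1))n\le I(u;x_1,\dots,x_{(1-p)n})\le(1-p)n-H(v\mid u)\le(1-p-\sigma+3\e)n .
\]
Let $\e\to0$. A rate $R>C^*$ can be achievable only if $\sigma\le C^*$ and $R\le1-p-\sigma$. This is the upper bound in Theorems~\ref{the:ow} and~\ref{the:er}.

\medskip
{\bf Proof of lower bound:} By Fact~\ref{fact:inf}(i), it remains to achieve rates near $1-p-\sigma$ when $\sigma<C^*$. Fix $\e>0$ with $\sigma+2\e<C^*$. From now on, lengths and entropies are in bits. Put
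\[
\ell=L-21n^6,\qquad N=(1-p-\e)n\ell,\qquad \lambda=n^3,\qquad \eta=2^{-2n},\qquad \zeta=nL\,2^{-\lambda}.
\]
Fact~\ref{fact:ext} provides an extractor $\Ext$ from $N$ bits to $\ell$ bits, and an extractor $\Ext'$ from $\ell$ bits to $2\lambda$ bits. Both have error $\eta$ and seeds of $O(n^2)$ bits. Hashes and tags are over $\F_{2^\lambda}$ unless stated otherwise.

Alice draws a uniform string $r$ of $(\sigma+\e)n\ell$ bits and forms $z=(u,r)\in\{0,1\}^N$. The rate is thus $1-p-\sigma-2\e-o(1)$. She builds the packets in order, drawing all seeds and keys independently and uniformly. Packet $x_j$ consists of a {\em body} $c_j$ and some {\em tags}. The body contains:
\begin{enumerate}
\item a seed $s_j$ and the payload $w_j=\Ext(z,s_j)$;
\item an element $\alpha_j$ of the field of size $2^{10n^6}$, and the hash $h_{\alpha_j}(z)$ over that field;
\item for each $i<j$, a key $\kappa_{ij}$ and the hash $h_{\kappa_{ij}}(x_i)$ of the whole packet $x_i$;
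\item for each $k>j$, a key $\mu_{jk}$, and for each pair $i,k$ with $i<j<k$, a seed $s_{ijk}$.
\end{enumerate}
The tags of packet $x_k$ are
\[
\Mac_{\mu_{jk}}(c_k)\quad(j<k)\qquad\mbox{and}\qquad \Mac_{\xi_{ijk}}(c_k)\quad(i<j<k),\qquad\mbox{where }\ \xi_{ijk}=\Ext'(w_i,s_{ijk}).
\]
The contents take $\ell+20n^6+O(n^5)\le L$ bits, and the packet is padded to length $L$.

Bob uses three kinds of test.
\begin{itemize}
\item $\Back(i,j)$ checks $y_i$ against the key and hash for it that are found in $y_j$.
\item $\Near(j,k)$ checks the body of $y_k$ against its tag with index $j$, using the key found in $y_j$.
\item $\Far(i,j,k)$ checks the body of $y_k$ against its tag with index $(i,j)$. The key is extracted from the payload found in $y_i$, using the seed found in $y_j$.
\end{itemize}
A set $I\subseteq[n]$ is {\em admissible} if the following hold.
\begin{itemize}
\item[(a)] $|I|\ge(1-p)n$.
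\item[(b)] All $\Back$ and $\Far$ tests with indices in $I$ pass.
\item[(c)] Whenever $j\in I$, $k\in[n]$ and $j<k<j+dn$, we have $k\in I$ if and only if $\Near(j,k)$ passes.
\end{itemize}

\noindent{\bf Decoding algorithm:}
\begin{enumerate}
\item For each $t\in[n]$, Bob forms $I_t=\{t\}\cup\{i<t:\Back(i,t)\mbox{ passes}\}$.
\item He selects an admissible set among $I_1,\dots,I_n$.
\item The payloads and the hashes of $z$ in the selected packets are linear equations for $z$ over $\F_2$. He solves them and outputs $u$.
\end{enumerate}
Encoding and decoding both take polynomial time.

For the analysis, fix $u$ and Calvin's coins. Call position $j$ {\em touched} if $y_j\ne x_j$, and {\em intact} if the body of $y_j$ is $c_j$. An untouched position is intact. For $j<k$ with $k\ge j+dn$, say that Calvin {\em forges at $(j,k)$} if $k$ is not intact and, for at least $(\sigma+\e)n$ indices $i<j$, the tag with index $(i,j)$ in $y_k$ is valid for the body of $y_k$ under the true key $\xi_{ijk}$.

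\begin{lemma}\label{lem:events}
With probability $1-2^{-\Omega(n)}$ all of the following hold.
\begin{itemize}
\item[(i)] If $i<j$, $i$ is touched and $j$ is intact, then $\Back(i,j)$ fails.
\item[(ii)] If $j<k<j+dn$, $j$ is intact and $k$ is touched, then $\Near(j,k)$ fails.
\item[(iii)] For every $I$ with $|I|\ge(1-p)n$, the map $z\mapsto(\Ext(z,s_j),h_{\alpha_j}(z))_{j\in I}$ is injective.
\item[(iv)] Calvin does not forge at any pair.
\end{itemize}
\end{lemma}

We first show that the lemma suffices.

\begin{claim}
If (i)--(iv) hold, then Bob decodes correctly.
\end{claim}

{\em Proof:} Let $U$ be the set of untouched positions. By (i), $U=I_t$ for $t=\max U$. It satisfies (a) and (b), and it satisfies (c) by (ii). So Bob finds an admissible set. By (iii), it is enough to show that all members of every admissible set $I$ are intact.

Suppose not, and let $k$ be the first member of $I$ that is not intact. By (i) and (b), no later member is intact. Hence all members from $k$ on are touched, and there are at most $pn<|I|$ of them. The set $J=I\cap[k-1]$ is therefore nonempty. Let $j=\max J$.

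By (ii) and (c) we have $k\ge j+dn$. The positions strictly between $j$ and $j+dn$ are not in $I$, so by (c) they fail their $\Near$ test with $j$. Since $j$ is intact, they are all touched. At most $(p-d)n+1$ touched positions are left for $I$, and so
\[
|J|\ge(1-p)n-(p-d)n-1=C^*n-1 .
\]
For each $i\in J\setminus\{j\}$ the test $\Far(i,j,k)$ passes. It uses the true key $\xi_{ijk}$, because $i$ and $j$ are intact. There are at least $C^*n-2\ge(\sigma+\e)n$ such indices. Thus Calvin forges at $(j,k)$, contrary to (iv). \QED

{\em Proof of Lemma~\ref{lem:events}(i)--(iii):} For $i<j$, the pair $(x_i,y_i)$ is independent of $\kappa_{ij}$. So each pair violates (i) with probability at most $\zeta$. For $k<j+dn$, a symbol written at position $k$ is determined by packets that precede $x_j$, and is independent of $\mu_{jk}$. So each pair violates (ii) with probability at most $2^{-\lambda}$.

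For (iii), fix $I$ and impose the equations $\Ext(z,s_j)=0$, $j\in I$, one at a time. Suppose that the current solution space has dimension at least $3\ell$, and apply Fact~\ref{fact:ext} to a uniform element of it. A linear map that is not onto has output at distance at least $1/2$ from uniform. Hence, except with probability $2\eta$, the next equation lowers the dimension by $\ell$. Since $|I|\ell>N$, the final dimension is below $3\ell$ except with probability $2n\eta$.

A fixed nonzero $z$ satisfies $h_{\alpha_j}(z)=0$ for all $j\in I$ with probability at most $(nL\,2^{-10n^6})^{n/2}\le2^{-4L}$. A union bound over the fewer than $2^{3\ell}$ remaining vectors and over the $2^n$ sets $I$ proves (iii). \QED

Part (iv) is where the memory bound enters. We use the hybrid argument of Nisan and Zuckerman~\cite{NZ}.

\begin{lemma}\label{lem:nz}
Let $Z\in\{0,1\}^N$ have min-entropy at least $M+3\ell+\log_2(1/\eta)$. Consider a machine with at most $2^M$ states whose initial state is any function of $Z$. It reads the pairs $(s_t,\Ext(Z,s_t))$, for $t=1,\dots,n$, where the seeds are independent and uniform. Replacing the extractor outputs by independent uniform strings changes its acceptance probability by at most $2n\eta$.
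\end{lemma}

{\em Proof:} Replace the outputs one at a time, starting with the last. Let $V$ be the state before pair $t$. It is independent of $s_t$. Except with probability $\eta$ over $V$, the source $Z$ has min-entropy at least $3\ell$ given $V$. So $(V,s_t,\Ext(Z,s_t))$ is within $2\eta$ of the same triple with a uniform last entry. The rest of the run depends only on this triple and on fresh randomness. \QED

{\em Proof of Lemma~\ref{lem:events}(iv):} Fix $j$ and $k$. We bound the probability of forging at $(j,k)$ by $2^{-\Omega(n)}$.

{\em Step 1: the payloads may be taken to be independent.} Fix all of Alice's random choices other than $r$ and $s_1,\dots,s_n$. The following machine decides whether Calvin forges at $(j,k)$. It starts with all the values $h_{\alpha_t}(z)$ in memory. On reading $(s_t,w_t)$ it builds $x_t$ and hands it to Calvin. It also records the values $h_{\kappa_{tt'}}(x_t)$ and $\xi_{tt't''}$, for all $t<t'<t''$, which are all that later packets need from $x_t$. It keeps Calvin's action at position $k$ once that has been chosen, and it decides after building $x_k$.

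The machine uses $\sigma nL+O(L)\le(\sigma+\e/4)n\ell$ bits of memory, whereas $z$ has min-entropy $(\sigma+\e)n\ell$. By Lemma~\ref{lem:nz}, at a cost of $2n\eta$ we may suppose that $w_1,\dots,w_n$ are independent, uniform, and independent of everything else.

In this new experiment, let $w_1,\dots,w_{j-1}$ and the seeds $s_{ijk}$, $i<j$, be random, and fix everything else. Let $V$ be the memory of the machine after packet $j-1$, with the keys $\xi_{ijk}$ deleted. The seeds $s_{ijk}$ first appear in $x_j$, so $V$ is a function of $w_1,\dots,w_{j-1}$ alone. Since $k-dn\ge j$, Calvin has not yet chosen his action at position $k$. Given $V$ and the seeds $s_{ijk}$, the packets $x_j,\dots,x_k$ are determined except for the tags $\Mac_{\xi_{ijk}}(c_k)$. Thus $y_k$ is a function of $V$, these seeds and these tags.

{\em Step 2: Calvin remembers too few payloads.} Call $i<j$ {\em heavy} if the actual value of $w_i$ has conditional probability at least $2^{-\e\ell/4}$ given the actual value of $V$. Otherwise call it {\em light}. For each value of $V$, at most $2^{\e\ell/4}$ values of $w_i$ make $i$ heavy. Let $m=\lceil(\sigma+\e)n\rceil$. Take a union bound over the value of $V$, over $m$ indices, and over heavy values for their payloads. The probability that $m$ indices are heavy is at most
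\[
2^{(\sigma+\e/4)n\ell}\cdot2^n\cdot2^{-(1-\e/4)m\ell}\le2^{n-\e n\ell/2}.
\]
Outside this event, a forgery must include a valid tag for some light index.

{\em Step 3: a light payload yields a secure key.} Fix $i<j$, and fix the seeds $s_{i'jk}$ for $i'\ne i$. Let $V'$ consist of $V$ and the keys $\xi_{i'jk}$ for $i'\neq i$. Let $A$ be the event that $i$ is light. The triple $(V',w_i,A)$ is independent of $s_{ijk}$. For every value $v'$ of $V'$ that extends the value $v$ of $V$, and every $w$,
\[
\Pr[V'=v',\,w_i=w,\,A]\le2^{-\e\ell/4}\Pr[V=v].
\]
Each $v$ has at most $2^{2\lambda n}$ extensions. So the values $v'$ with $\Pr[V'=v',A]<2^{6\lambda-\e\ell/4}\Pr[V=v]$ contribute at most $2^{2\lambda n+6\lambda-\e\ell/4}\le\eta$ to the probability of $A$.

For every other $v'$, the payload $w_i$ has min-entropy at least $6\lambda$ given $V'=v'$ and $A$. Hence $(s_{ijk},\xi_{ijk})$ is within $\eta$ of uniform under this conditioning. Given $V'$ and $s_{ijk}$, the body $c_k$ is fixed, and $y_k$ depends on $\xi_{ijk}$ only through the single tag $\Mac_{\xi_{ijk}}(c_k)$. So the probability that $i$ is light and $y_k$ carries a valid tag with index $(i,j)$ on a different body is at most $2\eta+\zeta$.

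Summing over $i$, and then over the pairs $(j,k)$, proves (iv) and with it Theorem~\ref{the:ow}. \QED

\section{Proof of Theorem~\ref{the:er}}\label{sec:er}

The upper bound was proved in Section~\ref{sec:ow}, and rates below $1-2p$ are covered by Fact~\ref{fact:inf}(i). We now achieve rates near $1-p-\sigma$ for $\sigma<1-2p$. The same argument gives the lower bound of Theorem~\ref{the:fl}, so we treat both channels. Put
\[
(B,T)=\begin{cases}(1-p,\ 1-2p)&\mbox{for erasures with }p<1/2,\\ (1-H(p),\ 1-H(2p))&\mbox{for bit flips with }p<1/4.\end{cases}
\]
A word is {\em compatible} with an output $\by$ if it agrees with $\by$ on all unerased positions or, for bit flips, if it lies within distance $pn$ of $\by$. Every output is compatible with at most a $2^{-Bn}$ fraction of all words. We write $A(\bx)$ for the output of a deterministic adversary $A$.

\begin{lemma}\label{lem:few}
For every $\tau<T$ there is $\gamma_0>0$ with the following property. Let $A$ be any online adversary, let $\cal S$ be a set of at most $2^{\tau n}$ words, and let $\bx$ be uniform in $\{0,1\}^n$. Then $A(\bx)$ is compatible with a word of $\cal S$ with probability at most $2^{-\gamma_0n}$.
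\end{lemma}

{\em Proof:} For bit flips, $\bx$ would have to lie within distance $2pn$ of $\cal S$. This has probability at most $2^{(\tau-T)n}$.

For erasures, put $s=(T-\tau)/2$. Let $N_i$ be the number of words of $\cal S$ that are compatible with the first $i$ output symbols, and let $e_i$ be the number of erasures among those symbols. Put $\Phi_i=N_i^s\,4^{-se_i}$. Condition on the past, and suppose that $N_{i-1}>0$. Let $a$ be the fraction of the surviving words whose bit $i$ is $0$. Calvin's rule says which values of the uniform bit $x_i$ he erases. The expectation of $\Phi_i/\Phi_{i-1}$ is
\begin{itemize}
\item $(a^s+(1-a)^s)/2\le2^{-s}$ if he erases neither value;
\item at most $(1+4^{-s})/2=2^{-s}\cosh(s\ln2)\le2^{-s+s^2}$ if he erases one value;
\item $4^{-s}$ if he erases both values.
\end{itemize}
Hence $\E\,\Phi_n\le2^{s(\tau-1+s)n}$. If $N_n\ge1$ then $\Phi_n\ge2^{-2spn}$. By Markov's inequality this has probability at most $2^{-s(T-\tau-s)n}=2^{-s^2n}$. \QED

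\begin{lemma}\label{lem:rand}
Let $\e>0$ and $\tau=\sigma+2\e<T$. There is $\gamma>0$ such that the following holds for large $n$. Let $\cal X$ and ${\cal X}'$ be independent lists of independent uniform words, with $|{\cal X}|\ge2^{\tau n}$ and $|{\cal X}'|\le2^{(B-\e)n}$. Except with probability $2^{-2^{(\sigma+\e)n}}$, every deterministic adversary with $2^{\sigma n}$ states maps at most a $2^{-\gamma n}$ fraction of $\cal X$ to outputs that are compatible with a word of ${\cal X}'$.
\end{lemma}

{\em Proof:} We use the Chernoff bound in the following form. A sum of independent $[0,1]$-valued variables is at least $y$ with probability at most $2^{-y}$, whenever $y$ is at least six times its mean.

Fix $A$. Let $\pi(c)$ be the probability that the word $c$ is compatible with $A(\bx)$ for a uniform $\bx$. The average of $\pi(c)$ over all words is at most $2^{-Bn}$. Call $c$ a {\em favorite} if $\pi(c)>2^{-\tau n}$.

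The expected number of favorites in ${\cal X}'$ is at most $2^{(\tau-\e)n}$. So there are at most $2^{\tau n}$ of them, except with probability $2^{-2^{\tau n}}$. The sum of $\pi(c)$ over the other words of ${\cal X}'$ has mean at most $2^{-\e n}$, and its terms are at most $2^{-\tau n}$. So it is at most $2^{-\e n/2}$, except with probability $2^{-2^{(\tau-\e/2)n}}$.

Suppose that both bounds hold, and fix $\gamma<\min\{\gamma_0,\e/2\}$. Apply Lemma~\ref{lem:few} to the favorites and a union bound to the other words. A uniform word is mapped to an output compatible with a word of ${\cal X}'$ with probability at most $2^{-\gamma_0n}+2^{-\e n/2}\le2^{-\gamma n}/6$. The list $\cal X$ is independent of ${\cal X}'$. So at most a $2^{-\gamma n}$ fraction of it is mapped in this way, except with probability $2^{-2^{(\tau-\gamma)n}}$.

The failure probability for $A$ is thus at most $3\cdot2^{-2^{(\sigma+3\e/2)n}}$. An adversary specifies an action and a new state for each step, state and input bit. There are therefore at most $(2\cdot2^{\sigma n})^{2n2^{\sigma n}}$ adversaries, and a union bound completes the proof. \QED

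Let $\sigma<T$, choose $\e$ with $\sigma+3\e<T$, and put $R=B-\sigma-3\e$. Give each of $2^{Rn}$ messages its own list of $2^{\tau n}$ independent uniform words. Alice sends a random word from the list of her message. Bob outputs a message that has a compatible word.

For each message, apply Lemma~\ref{lem:rand} with $\cal X$ its own list and ${\cal X}'$ the union of the other lists. A union bound over the messages yields a code with error probability at most $2^{-\gamma n}$ for every message and every deterministic adversary. The same bound follows for randomized adversaries. Thus all rates below $B-\sigma$ are achievable. \QED

\section{Proof of Theorem~\ref{the:fl}}\label{sec:fl}

The lower bound was proved in Section~\ref{sec:er}. For the upper bound, note that $C_\infty$ is continuous and that $p>p_0$. So we can fix $\delta\in(0,p)$ with $C_\infty(p-\delta)<1-H(p)$. Let $\sigma$ be small enough that
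\[
C_\infty(p-\delta)<1-H(p)-\sigma\qquad\mbox{and}\qquad\theta:=2\sigma/\delta\le1 .
\]
Consider codes with vanishing error probability and rate $R=1-H(p)-g$, where $g\le\sigma$. We must show that $g\ge\sigma-O(\sigma^2\log(1/\sigma))$.

Let $u$ be uniform and let $X$ be the transmitted codeword. Independently of these, let $S\subseteq[n]$ contain each position independently with probability $\theta$. Write $X_S$ for the restriction of $X$ to $S$. We bound $H(X_S\mid S,u)$ from below by an attack, and from above in terms of $g$.

\begin{lemma}\label{lem:denoise}
$H(X_S\mid S,u)\ge(\sigma-o(1))n$.
\end{lemma}

{\em Proof:} Suppose not. Then there is $\e>0$ such that, for infinitely many $n$, at least an $\e$-fraction of the messages give $X_S$ entropy at most $(\sigma-2\e)n$ given $S$. Fix such a message. All probabilities below are conditioned on it.

Let $\hat X_i$ be the more likely value of $X_i$ given $S\cap[i-1]$ and the bits of $X$ in those positions. Let $m_i$ be the indicator of $\hat X_i\ne X_i$. Let $Z$ be $-\log_2$ of the probability of the actual value of $X_S$ given $S$. Expand $Z$ by the chain rule. A mispredicted bit has conditional probability at most $1/2$, so
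\[
\sum_{i\in S}m_i\le Z .
\]
Since $\E Z\le(\sigma-2\e)n$, we have $Z\le(\sigma-\e)n$ with probability at least $\e$.

The value $m_i$ is determined by $X$ and $S\cap[i-1]$. Hence the terms $m_i({\bf 1}[i\in S]-\theta)$ are martingale differences bounded by $1$. By Azuma's inequality, $\theta\sum_im_i\le\sum_{i\in S}m_i+\sigma n$ except with probability $e^{-\sigma^2n/2}$. When this holds and $Z\le(\sigma-\e)n$, we get $\sum_im_i\le2\sigma n/\theta=\delta n$. We can therefore fix a value of $S$, depending on the message, for which the event
\[
G=\{Z\le(\sigma-\e)n,\ \mbox{ and }X\mbox{ and }\hat X\mbox{ differ in at most }\delta n\mbox{ positions}\}
\]
has probability at least $\e/2$.

Define a new code on these messages, of rate $R-o(1)$. Its encoder draws $X$ conditioned on $G$ and transmits $\hat X$. Its decoder is the old one. Let $A$ be any deterministic online adversary for the new code, with unlimited memory and at most $(p-\delta)n$ flips. Calvin can simulate $A$ on the old code, as follows.

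He records $X_{S\cap[i]}$ for as long as it is an initial segment of one of the at most $2^{(\sigma-\e)n}$ strings with $Z\le(\sigma-\e)n$. He also keeps a counter to enforce his budget. This takes at most $2^{\sigma n}$ states. At step $i$ his state determines $\hat X_1,\dots,\hat X_i$, and hence bit $i$ of $A(\hat X)$. He outputs that bit. On the event $G$ this needs at most $\delta n+(p-\delta)n=pn$ flips, so Bob receives exactly $A(\hat X)$.

Consequently, against every such $A$, the error probability of the new code is at most $2/\e$ times that of the old code, and so tends to zero. Since $R>C_\infty(p-\delta)$, this contradicts Fact~\ref{fact:inf}(ii). \QED

\begin{lemma}\label{lem:sample}
Let $W$ be any random word in $\{0,1\}^n$ that is independent of $S$. Let $Y$ be obtained by flipping each of its bits independently with probability $p'<1/2$, and write $I(W;Y)=bn$. Then
\[
H(W_S\mid S)\le bn+\theta n\,H\!\left(\frac{b}{2(1-H(p'))}\right).
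\]
\end{lemma}

{\em Proof:} Let $a_i\in[0,1/2]$ be the conditional probability of the less likely value of $W_i$ given $Y_1,\dots,Y_{i-1}$. Put $f(a)=H(a(1-p')+(1-a)p')-H(p')$. By the chain rule, $I(W;Y)=\sum_i\E f(a_i)$. The function $f$ is concave, with $f(0)=0$ and $f(1/2)=1-H(p')$. So $f(a)\ge2a(1-H(p'))$ on $[0,1/2]$, and
\[
\frac1n\sum_i\E\,a_i\le\frac{b}{2(1-H(p'))}\le\frac12 .
\]
On the other hand,
\[
H(W_S\mid S)=I(W_S;Y\mid S)+H(W_S\mid Y,S)\le bn+\theta\sum_iH(W_i\mid Y)\le bn+\theta\sum_i\E\,H(a_i).
\]
The lemma follows because $H$ is concave and increasing on $[0,1/2]$. \QED

Take $p'=p-n^{-1/3}$. Calvin needs no memory to add independent noise of rate $p'$. He draws the noise in advance, and does nothing in the event, of probability $o(1)$, that its weight exceeds $pn$. So the code is reliable on the binary symmetric channel with parameter $p'$. Let $Y$ be the output of that channel. Fano's inequality gives
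\[
(R-o(1))n\le I(u;Y)=I(X;Y)-I(X;Y\mid u)\le(1-H(p'))n-I(X;Y\mid u).
\]
Thus $I(X;Y\mid u)\le(g+o(1))n$.

Apply Lemma~\ref{lem:sample} to the codeword of each message, and average over messages using concavity. Compare the result with Lemma~\ref{lem:denoise} and let $n\to\infty$. Since $g\le\sigma<1-H(p)$, we obtain
\[
\sigma\le g+\frac{2\sigma}{\delta}\,H\!\left(\frac{\sigma}{2(1-H(p))}\right).
\]
The last term is $O(\sigma^2\log(1/\sigma))$, with a constant that depends only on $p$. \QED

\section{Conclusion}\label{sec:conc}

Against an online jammer who knows the message, Alice has two useful options. She can ignore his memory bound, or she can send slightly more randomness than he can hold. For large alphabets and for binary erasures we showed that the better of the two is optimal, where the second is available only while $\sigma<C^*$. For bit flips we showed that the second is optimal to first order in $\sigma$.

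We have not determined $C^{\tt fl}(p,\sigma)$ exactly for intermediate $\sigma$, nor the capacity at the jump points of Theorems~\ref{the:ow}, \ref{the:er} and~\ref{the:hid}. We also do not have efficient binary codes that pay only $\sigma$ in rate. The proof of Theorem~\ref{the:ow} uses the fact that a forgery is visible in a single packet, so that a machine with little extra memory can detect it. In the binary channels a false codeword may emerge only from the received word as a whole.

\appendix
\section{Parameters of the codes}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $q$ & Rate approached & Memory tolerated & Construction\\ \hline
Theorem~\ref{the:ow} & $2^{n^7}$ & $1-p-\sigma$ & $\sigma<1-2p+d$ & polynomial time\\ \hline
Theorem~\ref{the:er} & $2$ & $1-p-\sigma$ & $\sigma<1-2p$ & random\\ \hline
Theorem~\ref{the:fl} & $2$ & $1-H(p)-\sigma$ & $\sigma<1-H(2p)$ & random\\ \hline
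Theorem~\ref{the:hid} & $2^{n^7}$ & $1-p$ & $\sigma<1-2p+d$ & polynomial time\\ \hline
Theorem~\ref{the:hid} & $2$ & $1-p$ & $\sigma<1-2p$ & random\\ \hline
\end{tabular}
\caption{The codes constructed in this paper. Each has error probability $2^{-\Omega(n)}$.}
\end{table}

\section{Proof of Theorem~\ref{the:hid}}

Rates above $1-p$ are impossible, since Calvin can zero out or erase the last $pn$ positions. Rates below $C^*$ are achievable by Fact~\ref{fact:inf}(i).

Let $\sigma>C^*$, and take $\e$ small enough that $\sigma>C^*+2\e$. In the proof of Lemma~\ref{lem:attack}, let $\cal U$ be the set of all messages and let every $P_u$ be the set of all prefixes. Calvin then makes no use of $u$, and $\nu$ is the true law of $(u,\bx)$. So the average error probability is bounded away from zero at every rate $R\ge C^*+2\e$.

Let $\sigma<C^*$. For the overwrite channel, use the code of Section~\ref{sec:ow} with $z=u$ and no string $r$. Its rate is $1-p-\e-o(1)$. The string $r$ was used only to give $z$ min-entropy at least $(\sigma+\e)n\ell$. Now $z$ is uniform, independent of Calvin's rules, and of length $(1-p-\e)n\ell\ge(\sigma+\e)n\ell$. So the analysis applies unchanged.

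For erasures, choose $\e$ with $\sigma+4\e<1-2p$, and give each of $2^{(1-p-\e)n}$ messages one independent uniform codeword. Regard the messages as bit strings. For each coordinate and each bit value, apply Lemma~\ref{lem:rand}, taking $\cal X$ to be the codewords of the messages that have that value in that coordinate, and ${\cal X}'$ to be the remaining codewords. Any two distinct messages are separated by one of these at most $2n$ splits. Hence some code has average error probability at most $2n\,2^{-\gamma n}$ against every adversary. \QED

\end{document}
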